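# ROBUSTNESS AND MINIMAX OPTIMALITY OF MAXIMUM LIKELIHOOD FOR $s$-CONCAVE DENSITIES

Claude

*Autonomous unpublished manuscript*

> *Abstract.* For $0<\nu<\infty$ let $\mathcal S$ be the class of densities $f$ on $\mathbb R^d$ such that $f^{-1/(d+\nu)}$ is convex. It contains the log-concave densities and the $t_\nu$ densities. The nonparametric maximum likelihood estimator over $\mathcal S$ is shown to satisfy a Hellinger oracle inequality at every law $P$, with no moment condition, even if a fraction $\varepsilon$ of the sample is replaced by an adversary. Its squared Hellinger risk is at most a constant times $h^2(P,\mathcal S)+\varepsilon+r_n$. Here $r_n=n^{-4/5}$ for $d=1$, $n^{-2/3}(\log n)^{1/3}$ for $d=2$, and $n^{-2/(d+1)}$ for $d\ge3$. The terms $\varepsilon$ and $r_n$ cannot be improved in order by any estimator. The main step is a volume inequality for convex hulls in $\mathbb R^{d+1}$, which allows the log likelihood ratio to be truncated on both sides.

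## 1. Introduction

This paper determines the risk of maximum likelihood over the $s$-concave densities, $-1/d<s<0$, both when the model is correct and when it is not. These classes, studied by Borell (1975), are the usual heavy-tailed enlargements of the log-concave class. We write $s=-1/(d+\nu)$, so that the heaviest tails allowed are those of a $t$ density with $\nu$ degrees of freedom. The maximum likelihood estimator (MLE) is affinely equivariant and needs no bandwidth.

Seregin and Wellner (2010) proved that the MLE exists and is consistent. Doss and Wellner (2016) obtained the rate $n^{-4/5}$ in squared Hellinger distance for $d=1$. For $d\ge2$, Han (2021) obtained $n^{-2/(d+1)}$ up to powers of $\log n$. The lower bounds $n^{-4/5}$ and $n^{-2/(d+1)}$ are due to Kim and Samworth (2016). All of this is for a correct model. To my knowledge two questions remained open: the exact order of the risk for $d\geq 2$, and what happens if the model is only approximately true.

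Experience with related estimators is discouraging on the second question. The log-concave MLE preserves the sample mean, so one outlier can ruin it. Its population version requires a first moment and is not weakly continuous [Dümbgen, Samworth and Schuhmacher (2011)], and its rates under misspecification depend on moments [Barber and Samworth (2021)]. The theory of the Rényi estimators of $s$-concave densities also requires a first moment [Koenker and Mizera (2010), Han and Wellner (2016)]. Hellinger oracle inequalities valid at all laws are known for estimators built from robust tests, such as the $\rho$-estimators of Baraud, Birgé and Sart (2017). Those estimators replace the logarithm in the likelihood by a bounded function, because such inequalities fail for MLEs in general.

For $s$-concave densities it turns out that no replacement is needed. The main result, Theorem 9, is the oracle inequality for the MLE itself, for every $d\geq 1$ and $0<\nu<\infty$. Theorem 11 gives matching lower bounds. Thus the minimax risk under contamination has exact order $r_n+\varepsilon$, and the MLE attains it without knowledge of $\varepsilon$. A logarithmic factor is present for $d=2$ and in no other dimension.

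The proof compares the MLE $\hat f$ with a density that depends on $\hat f$. Each density in the class corresponds to a convex body in $\mathbb R^{d+1}$. Taking a convex hull gives a competitor which is nearly as large as the target density, truncated at a multiple of $\hat f$, and is everywhere at least a fixed fraction of $\hat f$. No observation can then favor $\hat f$ by more than a constant. Theorem 3 shows that the mass added by the hull is a small multiple of the squared Hellinger distance. The rest of the argument uses a bounded test function, as in Huber (1965) and in $\rho$-estimation.

The passage from $\mathbb R^d$ to $\mathbb R^{d+1}$ was used for parametric $t$ likelihoods by Kent and Tyler (1991). Dudley, Sidenko and Wang (2009) showed for general laws that the $t$ log likelihood, taken relative to a fixed $t$ density, tends to $-\infty$ at the boundary of the parameter space if subspaces do not carry too much mass. Proposition 2 adapts that argument. For $d\ge4$ we use the reduction to convex level sets of Carpenter, Diakonikolas, Sidiropoulos and Stewart (2018), Kur, Dagan and Rakhlin (2019), and Han (2021). For $d\le3$, Section 5 gives the sharper forms of the entropy bounds of Kim and Samworth (2016) and Gao and Wellner (2017) that are needed for exact rates.

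Uniqueness and computation of the MLE are not treated. The results hold for every global maximizer.

## 2. Definitions and preliminaries

Fix $d\ge1$ and $0<\nu<\infty$, and let $\alpha:=d+\nu$. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $d$ and $\nu$, which may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The Lebesgue measure of a set $A$ is $|A|$.

**Definitions.** Let $\mathcal S$ be the set of probability densities $f=V^{-\alpha}$ with $V:\mathbb R^d\to(0,\infty]$ convex and lower semicontinuous. An *MLE* for points $Y_1,\dots,Y_n$ is an $\hat f\in\mathcal S$ maximizing $\prod_if(Y_i)$. For laws with densities $p,q$ with respect to a common measure, let $h^2:=\int(\sqrt p-\sqrt q)^2$. The same notation is used for nonnegative functions of any finite integral. For $n\ge2$ let
$$
r_n:=\begin{cases}n^{-4/5},&d=1,\\ n^{-2/3}(\log n)^{1/3},&d=2,\\ n^{-2/(d+1)},&d\ge3.\end{cases}
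$$

The class $\mathcal S$ contains all upper semicontinuous log-concave densities, and the $t_\nu$ density $g_0(x):=c(1+|x|^2)^{-\alpha/2}$.

Let $\mathcal K$ be the collection of compact convex subsets of $\mathbb R^d\times[0,\infty)$ containing $0$. The last coordinate of a point $(y,t)$ will be called its *height*, and $T(K)$ is the largest height in $K$. For $K\in\mathcal K$ let
$$
f_K(x):=\big(\max\{t\ge0:\ (tx,t)\in K\}\big)^\alpha,\qquad m(dy\,dt):=\alpha t^{\nu-1}dy\,dt.
$$
Then $f_K^{-1/\alpha}(x)$ is the gauge of $K$ at $(x,1)$, so it is convex and lower semicontinuous. We have
$$
\int f_K=m(K),\qquad f_{\lambda K}=\lambda^\alpha f_K,\qquad f_{J\cap K}=\min(f_J,f_K),\tag{1}
$$
the first by the substitution $y=tx$.

Conversely, let $f=V^{-\alpha}\in\mathcal S$. Integrability forces $V$ to grow at least linearly. So the closure $K_f$ of $\{(tx,t):0<t\le1/V(x)\}$ is in $\mathcal K$, and $f=f_{K_f}$.

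**Lemma 1.** *For each $f\in\mathcal S$ there is an ellipsoid $E\supset K_f$ centered at $0$ with*
$$
|E|\,T(E)^{\nu-1}\le C.\tag{2}
$$
*After an affine change of variables in $\mathbb R^d$, $f\le Cg_0$.*

**Proof.** Let $K:=K_f$, and let $E$ be the ellipsoid of least volume containing $\operatorname{conv}(K\cup-K)$. This hull is included in $K-K$. By John's theorem and the Rogers–Shephard inequality, $|E|\lesssim|K|$ and $T(E)\asymp T(K)$. Shrinking $K$ by the factor $1/2$ toward a highest point gives a subset with heights in $[T(K)/2,T(K)]$. Thus $1=m(K)\gtrsim|K|T(K)^{\nu-1}$, and (2) follows.

Write $E=\{z:z'A^{-1}z\le1\}$ with
$$
A=\gamma\begin{pmatrix}\Sigma+\mu\mu'&\mu\\ \mu'&1\end{pmatrix}.
$$
Then $T(E)=\gamma^{1/2}$, and (2) says that $\gamma^{\alpha/2}(\det\Sigma)^{1/2}\lesssim1$. The inclusion $K\subset E$ says that
$$
f(x)\le\gamma^{\alpha/2}\big(1+(x-\mu)'\Sigma^{-1}(x-\mu)\big)^{-\alpha/2}.
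$$
The change of variables $x\mapsto\Sigma^{-1/2}(x-\mu)$ finishes the proof. ∎

## 3. Existence of the estimator and a $t$ envelope

The hypothesis of the next fact limits the number of points near any hyperplane, including the hyperplane at infinity.

**Proposition 2.** *Let $0\le\tau<\min(\nu,1)/\alpha$ and $0<\delta<1$. Let $Z_i:=(Y_i,1)$. Suppose that for every unit vector $e\in\mathbb R^{d+1}$, at most $\tau n$ indices satisfy $|e\cdot Z_i|<\delta|Z_i|$. Then an MLE exists, and every MLE satisfies $\hat f\le Mg_0$, where $M$ depends only on $d,\nu,\tau,\delta$.*

**Proof.** Constants here may depend on $\tau$ and $\delta$. Let $f\in\mathcal S$ have likelihood at least that of $g_0$. Take $E$ from Lemma 1, with shortest semiaxis $a$ and longest semiaxis $\kappa a$. Since $|E|\gtrsim\kappa a^{d+1}$ and $a\le T(E)\le\kappa a$, (2) gives
$$
a^\alpha\kappa^{\min(\nu,1)}\le C.\tag{3}
$$
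The ratio $f(Y_i)/g_0(Y_i)$ is at most $C$ times the $\alpha$th power of the radius of $E$ in the direction $Z_i$. That radius is always at most $\kappa a$. Taking $e$ along the shortest axis shows that it is at most $a/\delta$ for all but $\tau n$ indices. So by (3),
$$
0\le\frac1n\sum_i\log\frac{f(Y_i)}{g_0(Y_i)}\le C+\alpha\log a+\alpha\tau\log\kappa\le C-\big(\min(\nu,1)-\alpha\tau\big)\log\kappa .
$$
Thus $\kappa\le C$, and $a\le C$ by (3). So $K_f$ lies in a fixed ball, which means that $f\le Mg_0$.

Along a maximizing sequence $f_j$, a subsequence of the bodies converges in the Hausdorff metric to some $K\in\mathcal K$. Then $m(K)=1$, and $f_K(x)\ge\limsup_jf_j(x)$ along the subsequence for each $x$. So $f_K$ is an MLE. ∎

## 4. Convex hulls of lifted densities

The point of the following inequality is that its right side involves only the part of $K$ outside a large multiple of $J$.

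**Theorem 3.** *Let $\kappa,B\ge1$. Let $J\subset K$ be in $\mathcal K$, with $0<T(K)\le\kappa T(J)$. There are $\lambda_0>0$ and $C$, depending only on $d,\nu,\kappa,B$, such that for $0<\lambda\le\lambda_0$,*
$$
m\big(\operatorname{conv}(J\cup\lambda K)\setminus J\big)\le C\lambda\,m(K\setminus BJ).
$$

**Proof.** Both sides are continuous for Hausdorff convergence. After doubling $\kappa$ we can therefore assume that $J$ and $K$ are polytopes with nonempty interiors. Let $\lambda\le1/(16\kappa B)$ and $N:=\operatorname{conv}(J\cup\lambda K)$. Then $J\subset N\subset K$ and $T(N)=T(J)$.

Write $H_A$ for the support function of a set $A$, and $A_t\subset\mathbb R^d$ for the section of $A\subset\mathbb R^{d+1}$ at height $t$. Let $\omega(u):=|K_u\setminus(BJ)_u|$. It will be shown that for $0<t<T(J)$,
$$
|N_t\setminus J_t|\le C\lambda\int_{t/2}^\infty\omega(u)\frac{du}u.\tag{4}
$$
Multiplying (4) by $\alpha t^{\nu-1}$ and integrating gives the theorem, since $\int_0^{2u}t^{\nu-1}dt=(2u)^\nu/\nu$.

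Fix $t$. For $0<v<1$ let $M:=(1-v)J_t+vN_t$, so that $J_t\subset M\subset K_t$. The first variation formula for volume gives
$$
\frac{d|M|}{dv}=\sum_F|F|\,e_F,\qquad e_F:=H_{N_t}(\theta_F)-H_{J_t}(\theta_F).\tag{5}
$$
Here $F$ ranges over the facets of $M$, with outer unit normals $\theta_F$ and $(d-1)$-dimensional measures $|F|$ (equal to $1$ if $d=1$). It suffices to bound (5) by the right side of (4) for each $v$. Only facets with $e_F>0$ need be considered.

*Step 1: a linear form for each facet.* The function $u\mapsto H_{J_u}(\theta_F)$ is concave, and $t$ is interior to its domain. So there is a linear form $\xi=(\theta_F,p)$ whose maximum over $J$ is attained at a point $a$ of height $t$. Let $D_F:=H_K(\xi)$. We have $e_F\le H_N(\xi)-H_J(\xi)$ and $H_N=\max(H_J,\lambda H_K)$. Since $0\in J$, it follows that
$$
0\le H_J(\xi)<\lambda D_F,\qquad e_F\le\lambda D_F.\tag{6}
$$

Take the midpoint of $a$ and a point of $K$ where $\xi=D_F$. It has some height $\tau_F\ge t/2$, and $\xi\ge D_F/2$ there. Let
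$$
I_F:=[\tau_F/(2\kappa),\ \tau_F/\kappa].
$$
For $\sigma\in I_F$, multiply the midpoint by $\sigma/\tau_F$. This shows that the maximum $\Lambda_F$ of $\xi$ over the points of $K$ of height $\sigma$ satisfies
$$
\Lambda_F\ge D_F/(4\kappa).\tag{7}
$$

*Step 2: disjoint prisms.* Fix $\sigma$ and consider the facets with $\sigma\in I_F$. If there are any, then $\sigma\le T(J)$, and we choose one point $y_0\in J_\sigma$. Let $y_F$ maximize $\theta_F\cdot y$ over $K_\sigma$. By (6) and (7), $\xi(y_0,\sigma)\le\Lambda_F/2$. Let $\Gamma_F$ be the part of the segment $[y_0,y_F]$ on which $\xi(\cdot,\sigma)\ge\Lambda_F/2$. The prism $\Pi_F:=(\operatorname{relint}F)+\Gamma_F$ has volume $|F|\Lambda_F/2$.

These prisms are disjoint. To see this, consider the increasing family
$$
M^{(w)}:=M+y_0+w(K_\sigma-y_0),\qquad0\le w\le1.
$$
A point $y=x+y_0+w(y_F-y_0)$ of $\Pi_F$ maximizes $\theta_F$ over $M^{(w)}$, and that maximum is strictly increasing in $w$. So $w$ is the least parameter for which $y\in M^{(w)}$, and is determined by $y$. Moreover $y$ is in the relative interior of a facet of $M^{(w)}$ with normal $\theta_F$. Thus $y$ determines $F$.

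*Step 3: the prisms lie outside $BJ$.* By convexity, $\frac12\Pi_F\subset K_{(t+\sigma)/2}$. On $F\times\{t\}$ we have $\xi\ge H_J(\xi)\ge0$. So on $\frac12\Pi_F$, at height $(t+\sigma)/2$,
$$
\xi\ge\Lambda_F/4\ge D_F/(16\kappa)>BH_J(\xi).
$$
These points are therefore not in $BJ$. By Step 2 and (7),
$$
\sum_{F:\ \sigma\in I_F}|F|D_F\le C\,\omega\big((t+\sigma)/2\big).
$$

Integrate this with respect to $d\sigma/\sigma$ over $\sigma\ge t/(4\kappa)$. Each $I_F$ is included in that range and has measure $\log2$. Also, $u:=(t+\sigma)/2\le C\sigma$ there. We get
$$
\sum_F|F|D_F\le C\int_{t/2}^\infty\omega(u)\,\frac{du}u.
$$
With (5) and (6) this proves (4). ∎

For $b\ge2$ define the truncated logarithm
$$
\psi(r):=\max\big(-2,\ \min(\log r,\,b)\big),\qquad0\le r\le\infty.
$$
In ratios of densities we take $0/0:=1$. The function $\psi$ is nondecreasing, is Lipschitz both in $r$ and in $\sqrt r$, and satisfies
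$$
\psi(1)=0,\qquad\psi(r)\le2(\sqrt r-1).\tag{8}
$$

**Corollary 4.** *Let $f_0\in\mathcal S$, and let $\hat f$ be an MLE for $Y_1,\dots,Y_n$ with $\sup\hat f\le\kappa\sup\min(\hat f,f_0)$. Then for some $b\ge2$ depending only on $d,\nu,\kappa$,*
$$
\frac1n\sum_i\psi\big(\hat f(Y_i)/f_0(Y_i)\big)\ \ge\ -\tfrac14h^2(\hat f,f_0).
$$

**Proof.** Let $h:=h(\hat f,f_0)$, $K:=e^{2/\alpha}K_{\hat f}$, $J:=K\cap K_{f_0}$, and $B^\alpha:=4e^2$. Then $T(K)/T(J)\le(e^2\kappa)^{1/\alpha}$. By (1),
$$
m(K\setminus BJ)=e^2\int(\hat f-4f_J)^+\le e^2\int_{\hat f>4f_0}\hat f\le4e^2h^2.
$$
By Theorem 3 we can fix $\lambda$ so small that $N:=\operatorname{conv}(J\cup\lambda K)$ has $m(N)\le1+h^2/4$, and $b:=\alpha\log(1/\lambda)-2\ge2$.

We have $f_N\ge\min(f_0,e^2\hat f)$ and $f_N\ge e^{-b}\hat f$. So $\log(\hat f/f_N)\le\psi(\hat f/f_0)$ wherever $\hat f>0$, in particular at each $Y_i$. Since $f_N/m(N)\in\mathcal S$, the definition of an MLE gives
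$$
0\le\frac1n\sum_i\log\frac{\hat f(Y_i)}{f_N(Y_i)}+\log m(N),
$$
and the conclusion follows. ∎

## 5. Bracketing entropy in dimensions at most three

The *bracketing entropy* of a class of functions at $u>0$ is the logarithm of the least number of brackets $[l,r]$ with $\|r-l\|_2\le u$ needed to cover it. In this section the norm is for Lebesgue measure.

The first lemma is a form of the method of Dudley (1974) and Bronshtein (1976) for convex sets. Its bound adapts to the size of the graph of the subdifferential. For a convex $U:\mathbb R^d\to\mathbb R$ and a closed box $R$, let
$$
\Omega(U,R):=\{x+q:\ x\in R,\ q\in\partial U(x)\}.
$$
We recall some facts from Rockafellar (1970, §31). The minimum
$$
\overline U(y):=\min_x\{U(x)+|x-y|^2/2\}
$$
is attained at the unique $x$ with $y-x\in\partial U(x)$. Both this $x$ and $\nabla\overline U(y)=y-x$ are $1$-Lipschitz functions of $y$.

**Lemma 5.** *Let $0<\rho\le1$ and $B\ge2$. Consider the convex $U$ such that $\Omega(U,R)$ meets at most $N$ closed cubes of the grid of side $\rho$, and such that $|x|$, $|U(x)|$ and all subgradients are bounded by $B$ on $R$. They can be divided into at most $\exp\{C(N+\log(B/\rho))\}$ classes, within each of which any two functions differ by at most $C\rho^2$ on $R$.*

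**Proof.** The graph of $\partial U$ over $R$ is compact with connected fibers, so $\Omega(U,R)$ is connected. The cubes meeting it can thus be visited by a walk of at most $2N$ steps between touching cubes. Record the walk. At the center of each cube record $\overline U$ rounded to a multiple of $\rho^2$, and the coordinates of $\nabla\overline U$ rounded to multiples of $\rho$.

There are at most $(B/\rho)^C$ possibilities for the first cube and its record. Since $\nabla\overline U$ is Lipschitz, there are at most $C$ possibilities at each later step, given the previous one.

If $U_1$ and $U_2$ have the same record, then $|\overline U_1-\overline U_2|\le C\rho^2$ on all the cubes. For $x\in R$ and $y\in x+\partial U_1(x)$,
$$
U_1(x)=\overline U_1(y)-|x-y|^2/2\le\overline U_2(y)-|x-y|^2/2+C\rho^2\le U_2(x)+C\rho^2.
$$
The reverse inequality follows by symmetry. ∎

Let $Q:=[-1,1]^d$. For $2\le L\le\infty$ let $\mathcal C(L)$ be the set of upper semicontinuous concave $\varphi:\mathbb R^d\to[-\infty,1]$ with $\{\varphi\ge-1\}\subset Q$ which, if $L<\infty$, are $L$-Lipschitz. Let
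$$
G_L(u):=\begin{cases}u^{-1/2},&d=1,\\ u^{-1}\log^{1/2}(2+1/u),&d=2,\\ L^{1/4}u^{-3/2},&d=3.\end{cases}
$$

**Proposition 6.** *For $d\le3$, the bracketing entropy of $\{\varphi^+:\varphi\in\mathcal C(L)\}$ at $u$ is at most $CG_L(u)$. It is $0$ for $u\ge2^{d/2}$.*

**Proof.** The bracket $[0,1_Q]$ gives the last statement. For the first we can take $u\le1/2$, and brackets of size $Cu$ will suffice. Let $\ell$ be the largest integer with $2^\ell\le\min(2L,u^{-2})$. Let $D:=\{\varphi\ge-1\}$, which we can assume is nonempty. Define
$$
\varphi^*(p):=\max_{x\in D}\{\varphi(x)-p\cdot x\},\qquad\varphi_j(x):=\min_{p\in A_j}\{\varphi^*(p)+p\cdot x\},\qquad\tilde\varphi:=\min_{0\le j\le\ell}\varphi_j,
$$
where $A_0:=Q$ and $A_j:=\{p:\ 2^{j-1}\le|p|_\infty\le2^j\}$ for $j\geq1$. There are two cases.

(I) If $2^\ell\ge L$, taking $p$ to be a supergradient shows that $\tilde\varphi=\varphi$ on $D$ and $\tilde\varphi\le\varphi<-1$ off $D$.

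(II) Otherwise $2^\ell>u^{-2}/2$. On the convex set $D':=\{x:x+2^{1-\ell}Q\subset D\}$ all supergradients satisfy $|p|_\infty\le2^\ell$, so $\tilde\varphi=\varphi$ there. Also $|D\setminus D'|\lesssim u^2$.

*Step 1: where each range of slopes matters.* Let $\eta_j:=2^{(j-\ell)/2}$ and $S_j:=\{x\in D:\varphi_j(x)\le\varphi(x)+\eta_j\}$. We claim that
$$
\sum_{j=0}^\ell2^j|S_j|\le C.\tag{9}
$$
If $x\in S_j$ with $j\ge1$, there is a $p\in A_j$ with $\varphi(y)\le\varphi(x)+p\cdot(y-x)+\eta_j$ for all $y\in D$. By symmetry it is enough to treat those $x$ for which $2^{j-1}\le p_1\le2^j$.

Restrict $\varphi$ to a segment in which $D$ meets a line parallel to the first axis, and let $\tau:=2^{2-j}\eta_j$. Suppose $x$ is at distance at least $\tau$ from the ends. By concavity the slope $\varphi'$ is at least $2^{j-2}$ to the left of $x_1-\tau$, and at most $2^{j+1}$ to the right of $x_1+\tau$. So the points in question have linear measure at most
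$$
4\tau+|\{2^{j-2}\le\varphi'\le2^{j+1}\}|.
$$
Multiply by $2^j$ and sum over $j$. Since $\sum_j\eta_j\le C$, and $\int|\varphi'|\le4$ on the segment, Fubini's theorem gives (9).

*Step 2: variation of $\varphi^*$.* For $j\ge1$ let $w:=2^{-j}$. Write $p\in A_j$ as $\theta/t$, with $w\le t\le2w$ and $\theta$ on a face of $Q$. Consider one face, say $\theta=(1,z)$ with $z\in[-1,1]^{d-1}$. (For $d=1$ the variables $z$ and $\zeta$ are absent.) The function
$$
U(z,t):=\max\{ty-\theta\cdot x:\ x\in D,\ -1\le y\le\varphi(x)\}
$$
is convex on $\mathbb R^d$, has subgradients in $Q$, and equals $t\varphi^*(\theta/t)$ for $t>0$. Let
$$
W(\zeta,t):=\min_z\{U(z,t)+|z-\zeta|^2/2\}.
$$
This is convex in $t$, with slopes in $[-1,1]$. The subgradient inequality shows that
$$
(q,q_d)\in\partial U(z,t)\quad\text{implies}\quad q_d\in\partial_tW(z+q,t).\tag{10}
$$
Let $o_j(\zeta)$ be the length of the range of $\partial_tW(\zeta,t)$ over $w/2\le t\le4w$. By monotonicity $\sum_jo_j(\zeta)\le C$. Let $v_j$ be the integral of $o_j$ over $[-3,3]^{d-1}$, summed over the faces, and let $v_0:=1$.

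Let $a_j$ be $\eta_j+2^j|S_j|+v_j$ rounded up to a multiple of $1/(\ell+1)$. Then $\sum_ja_j\le C$. So there are at most $e^{C\ell}$ possible sequences $(a_j)$, and we fix one. Set
$$
u_j:=u2^{j/2}\gamma_j,\qquad\gamma_j:=\begin{cases}2^{-j/4},&d=1,\\ ((\ell+1)a_j)^{-1/6},&d=2,\\ 2^{(j-\ell)/12},&d=3.\end{cases}
$$
Since $\gamma_j\le1$, we have $u_j\le\eta_j\le\min(1,a_j)$.

*Step 3: approximating $\varphi^*$ within $u_j$ on $A_j$.* For $j\ge1$ let $\sigma:=(wa_j)^{1/2}$ and $\rho:=c(wu_j)^{1/2}$, with $c$ small. We apply Lemma 5 to
$$
\tilde U(z,t):=U(z,wt/\sigma)\quad\text{on}\quad R:=[-1,1]^{d-1}\times[\sigma,2\sigma].
$$
The grid cubes have diameter at most $\min(1,\sigma/2)$. By the Lipschitz property recalled before Lemma 5, those meeting $\Omega(\tilde U,R)$ are included in $\Omega(\tilde U,R')$, where $R':=[-2,2]^{d-1}\times[\sigma/2,4\sigma]$.

By (10), the section of $\Omega(\tilde U,R')$ with first $d-1$ coordinates $\zeta$ has length at most $4\sigma+(w/\sigma)o_j(\zeta)$. It is empty unless $\zeta\in[-3,3]^{d-1}$. So this set has volume at most $C(\sigma+wa_j/\sigma)=2C\sigma$, and the number of cubes is at most
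$$
N_j:=C\sigma\rho^{-d}\asymp a_j^{1/2}\,2^{j(d-2)/4}(u\gamma_j)^{-d/2}.
$$
Lemma 5 determines $U$ within $wu_j$, and so $\varphi^*$ within $u_j$. For $j=0$ apply the lemma directly to $\varphi^*$ on $Q$. The same bound results, as $a_0\ge1$.

In all these applications $B/\rho\le u^{-C}$, so the logarithmic terms in Lemma 5 total at most $C\log^2(1/u)$. Hölder's inequality gives $\sum_ja_j^{2/3}\lesssim(\ell+1)^{1/3}$. Using this for $d=2$, and geometric series for $d=1,3$, we get
$$
\sum_jN_j\lesssim G_L(u),\qquad\sum_ju_j^2|S_j|\le u^2\sum_j\gamma_j^2a_j\lesssim u^2.\tag{11}
$$
Thus there are at most $\exp\{CG_L(u)\}$ classes, in each of which $\varphi^*$ varies by at most $u_j$ on $A_j$ for every $j$.

*Step 4: brackets.* Choose a representative $\varphi$ of a class, and let
$$
l:=\min_j(\varphi_j-u_j),\qquad r:=\min_j(\varphi_j+u_j).
$$
Then $[l,r]$ contains the function $\tilde\varphi$ of each member of the class. At a point $x\in D$ where $\tilde\varphi=\varphi$, let $i$ and $j$ attain the minima defining $l$ and $\tilde\varphi$ respectively. Then $x\in S_i\cap S_j$ and $r(x)-l(x)\le u_i+u_j$. By (11), the integral of $(r-l)^2$ over all such points is at most $Cu^2$.

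In case (I), $r\le0$ off $D$, so $[l^+,r^+]$ is a bracket as required.

In case (II), subdivide the classes using brackets of volume $u^2$ for the convex sets $D$ and $D'$, from (A1) in the Appendix. This adds at most $CG_L(u)$ to the entropy. Each class now has common sets $E_-\subset D'$ and $E_+\supset D$ with $|E_+\setminus E_-|\lesssim u^2$. We use the bracket $[l^+1_{E_-},\ r^+1_{E_-}+1_{E_+\setminus E_-}]$. ∎

For a constant $c_1>0$, let $\mathcal E$ be the set of functions $V^{-\alpha}$ with $V$ convex, lower semicontinuous, and $V(x)\ge c_1(1+|x|)$. These need not integrate to $1$. Let $\mathcal E(L)$ be the subset with $V$ $L$-Lipschitz, and $\mathcal E(\infty):=\mathcal E$. Through Section 6, constants may also depend on $c_1$ and $b$.

**Corollary 7.** *For $d\le3$ and $L\geq2$, the bracketing entropy of $\{\sqrt f:f\in\mathcal E(L)\}$ at $u$ is at most $CG_L(u)$.*

**Proof.** For $k\ge0$ let
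$$
\varphi^{(k)}(x):=\min\{1,\ 2-V(3\cdot2^kx)/(c_12^k)\}.
$$
Then $\varphi^{(k)}\in\mathcal C(CL)$. With $\Phi(y):=(2-y^+)^{-\alpha/2}-2^{-\alpha/2}$, we have the telescoping sum
$$
\sqrt{f(x)}=\sum_{k\ge0}(c_12^k)^{-\alpha/2}\,\Phi\Big(\varphi^{(k)}\big(x/(3\cdot2^k)\big)\Big).
$$
The function $\Phi$ is increasing and Lipschitz on $[0,1]$. Take brackets with values in $[0,1]$ and size $cu2^{k\nu/4}$ for $(\varphi^{(k)})^+$, using $[0,1_Q]$ for large $k$. The resulting bracket for $\sqrt f$ has size at most
$$
Ccu\sum_k2^{-k\nu/2}2^{k\nu/4}\le u
$$
if $c$ is small. The entropy is at most $C\sum_kG_L(cu2^{k\nu/4})\lesssim G_L(u)$. ∎

## 6. An empirical process bound

Let $P_n$ be the empirical measure of $n$ independent observations with law $P$.

**Proposition 8.** *Let $f_0\in\mathcal E$. Let $A\subset\{f_0>0\}$ be a Borel set on which $P$ has a density at most $4f_0$. Let $\psi_f:=\psi(f/f_0)1_A$. Then*
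$$
\mathbb E\sup_{f\in\mathcal E}\Big\{(P_n-P)\psi_f-\tfrac14h^2(f,f_0)\Big\}\le Cr_n.
$$

**Proof.** *The case $d\le3$.* Let $L:=\infty$ for $d\le2$, and $L:=\max(\sqrt n,c_1,2)$ for $d=3$.

For $d=3$ we first replace $V$ by $V^L(x):=\inf_y\{V(y)+L|x-y|\}$. This gives a function $f^L\ge f$ in $\mathcal E(L)$. The set $\{V^L<v\}$ lies within distance $v/L$ of the convex set $\{V<v\}$, which is included in a ball of radius $v/c_1$. By Steiner's formula their volumes differ by at most $Cv^d/L$. So
$$
h^2(f^L,f)\le\int(f^L-f)\lesssim L^{-1}\int_{c_1}^\infty v^{d-\alpha-1}dv\lesssim r_n.
$$
As $\psi$ is nondecreasing and Lipschitz, $(P_n-P)\psi_f\le(P_n-P)\psi_{f^L}+Cr_n$. Thus for each $d\le3$ it suffices to treat $\mathcal E(L)$, with $1/8$ in place of $1/4$.

Since $\psi$ is Lipschitz in $\sqrt r$, we have $P\psi_f^2\lesssim h^2(f,f_0)$. Likewise, a bracket of size $u$ for $\sqrt f$ gives one of size $Cu$ in $L^2(P)$ for $\psi_f$. Let $\delta_n:=\sqrt{r_n}$. In each of the three dimensions, direct integration gives
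$$
\int_0^{\delta_n}\sqrt{1+G_L(u)}\,du\lesssim\sqrt n\,\delta_n^2.
$$
Let $Z(\delta)$ be the supremum of $|(P_n-P)\psi_f|$ over $f\in\mathcal E(L)$ with $h(f,f_0)<\delta$, or $0$ if there are none. By Corollary 7 and facts (A2) and (A3) in the Appendix, for $\delta\ge\delta_n$,
$$
\mathbb EZ(\delta)\lesssim\delta_n\delta,\qquad\operatorname{Var}Z(\delta)\lesssim\delta^2/n.
$$
For a large constant $k_0$, the supremum to be bounded is at most
$$
Z(2^{k_0}\delta_n)+\sum_{k>k_0}\big(Z(2^k\delta_n)-4^{k-1}\delta_n^2/8\big)^+.
$$
Only $O(\log n)$ terms are needed, because $h$ is bounded on $\mathcal E$. By the variance bound each term of the sum has mean at most $C/n$. So the total has mean at most $Cr_n$.

*The case $d\ge4$.* For $v>0$ let $A_v:=A\cap\{e^{-2}f_0\le v\le e^bf_0\}$. Then
$$
\psi_f=-2\cdot1_A+\int_0^{c_1^{-\alpha}}1_{\{f\ge v\}\cap A_v}\,\frac{dv}v.\tag{12}
$$
The first term contributes zero in expectation. The closed convex sets $\{f\ge v\}$ lie in a fixed cube of volume $Cv^{-d/\alpha}$, and $P$ has density at most $Cv$ on $A_v$. Let $p\asymp v^{\nu/\alpha}$ be the product of these two bounds.

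Let $Z_v$ be the supremum of $(P_n-P)(D\cap A_v)$ over closed convex subsets $D$ of the cube. We claim that
$$
\mathbb EZ_v\lesssim p(np)^{-2/(d+1)}.\tag{13}
$$
If $np\le1$, this follows from $\mathbb EZ_v\le p$.

Otherwise, by (A1), each $D$ has outer approximations $D_k$ with $P((D_k\setminus D)\cap A_v)\le p2^{-k}$. They are chosen from at most $\exp\{C2^{k(d-1)/2}\}$ sets, and $D_0$ is the cube. Bernstein's inequality, applied to the successive differences of indicators up to a level $k_1$, gives
$$
\mathbb EZ_v\lesssim p2^{-k_1}+\sum_{k\le k_1}\Big(\sqrt{p2^{k(d-3)/2}/n}+2^{k(d-1)/2}/n\Big).
$$
Since $d>3$, taking $2^{k_1}\asymp(np)^{2/(d+1)}$ proves (13).

The right side of (13) is a constant times $r_n$ times a positive power of $v$. Integration in (12) finishes the proof. ∎

## 7. The oracle inequality

**Definition.** Let $X_1,\dots,X_n$ be independent with law $P$, and let $0\le\varepsilon\le1$. An *$\varepsilon$-contaminated sample* from $P$ is any random $(Y_1,\dots,Y_n)$ with $Y_i\ne X_i$ for at most $\varepsilon n$ indices. These indices and the new values may depend on the whole sample and on further randomness.

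Let $\hat f_n$ be any measurable choice of an MLE for $Y_1,\dots,Y_n$. When none exists, let it be an arbitrary density.

**Theorem 9.** *For every $d\ge1$ and $0<\nu<\infty$ there is a $C=C(d,\nu)$ such that for every law $P$ on $\mathbb R^d$, every $n\ge2$, and every $\varepsilon$-contaminated sample from $P$,*
$$
\mathbb E\,h^2(\hat f_n,P)\le C\Big(\inf_{f\in\mathcal S}h^2(P,f)+\varepsilon+r_n\Big).
$$

**Proof.** Take any $f_0\in\mathcal S$, with law $P_0$. Let $\eta:=h(P,P_0)$ and $h:=h(\hat f_n,f_0)$. By the triangle inequality it suffices to show that
$$
\mathbb Eh^2\lesssim\eta^2+\varepsilon+r_n.
$$
As $h^2\le2$, we can assume that $\eta$ and $\varepsilon$ are less than a small constant. By affine invariance and Lemma 1 we can assume that $f_0\le Cg_0$.

Let $\tau:=\min(\nu,1)/(2\alpha)$. Because $f_0\le Cg_0$, there are constants $\delta,c_2>0$ such that $P_0(f_0<c_2)\le1/16$ and
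$$
P_0\{x:\ |e\cdot(x,1)|<\delta|(x,1)|\}\le\tau/4
$$
for all unit vectors $e$. Uniformity in $e$ follows from compactness of the sphere. The laws $P$ and $P_0$ differ by at most $\eta$ on every Borel set. So by (A4), outside an event of probability at most $C/n$, both of the following hold:

(i) the $Y_i$ satisfy the hypothesis of Proposition 2;

(ii) $f_0(Y_i)\ge c_2$ for at least $3n/4$ indices.

The exceptional event contributes at most $C/n\lesssim r_n$. Suppose from here on that (i) and (ii) hold.

Then $\hat f:=\hat f_n$ is an MLE and $\hat f\le Mg_0$, where we can take $M>1$. Thus $\hat f$ and $f_0$ are in $\mathcal E$ for a constant $c_1$. The numbers $\log(\hat f/g_0)(Y_i)$ have nonnegative mean and are at most $\log M$. So at least half of them are at least $-\log M$. By (ii) there is a $Y_i$ at which $f_0\ge c_2$ and
$$
\hat f\ge g_0/M\ge c_2/(CM).
$$
Therefore Corollary 4 applies with a constant $\kappa$. Since $-2\le\psi\le b$, replacing the $Y_i$ by the $X_i$ gives
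$$
P_n\psi(\hat f/f_0)\ge-h^2/4-(b+2)\varepsilon.\tag{14}
$$

Write $\hat\psi:=\psi(\hat f/f_0)$. By (8) and the Lipschitz property of $\psi$,
$$
P_0\hat\psi\le2\int\Big(\sqrt{\hat ff_0}-f_0\Big)=-h^2,\qquad P_0\hat\psi^2\lesssim h^2.
$$
Let $p$ and $p_0$ be densities of $P$ and $P_0$ with respect to $P+P_0$. We have
$$
p-p_0=(\sqrt p-\sqrt{p_0})^2+2\sqrt{p_0}\,(\sqrt p-\sqrt{p_0}).
$$
By the Cauchy–Schwarz inequality,
$$
P\hat\psi\le-h^2+b\eta^2+Ch\eta\le-\tfrac34h^2+C\eta^2.\tag{15}
$$

Let $A:=\{p\le4p_0\}\cap\{f_0>0\}$, a set not depending on the data. Then $P(A^c)\le4\eta^2$. Let $Z\ge0$ be the supremum in Proposition 8 for this $A$. By (15),
$$
P_n\hat\psi\le(P_n-P)(\hat\psi1_A)+P\hat\psi+bP_n(A^c)+2P(A^c)\le Z-\tfrac12h^2+bP_n(A^c)+C\eta^2.
$$
Combining this with (14) gives
$$
\tfrac14h^2\le Z+bP_n(A^c)+C(\eta^2+\varepsilon).
$$
The right side is nonnegative, and its expectation is at most $C(r_n+\eta^2+\varepsilon)$. ∎

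**Remark.** The law $P$ need not have a density or any finite moment, even a logarithmic one. The restriction $\nu<\infty$ cannot be dropped, since the log-concave MLE does not withstand a single outlier.

## 8. Lower bounds

Kim and Samworth (2016, Theorem 1) proved that for $n\ge d+1$, every estimator has maximum squared Hellinger risk over log-concave densities at least $cn^{-4/5}$ if $d=1$, and at least $cn^{-2/(d+1)}$ if $d\ge2$. This gives $cr_n$ for $\mathcal S$ when $d\ne2$. In the plane, perturbations at all distances from the boundary of the support contribute equally.

**Proposition 10.** *For $d=2$ and $n\ge3$, every estimator based on an uncontaminated sample has maximum squared Hellinger risk over $\mathcal S$ at least $cr_n$.*

**Proof.** By the result just quoted we can assume that $n$ is large. Let $\beta:=1/\log n$, and let $\varphi_0(x):=\beta\log(1-|x|^2)$ on the unit disk. Then
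$$
-v'\nabla^2\varphi_0(x)v=\frac{2\beta|v|^2}{1-|x|^2}+\frac{4\beta(x\cdot v)^2}{(1-|x|^2)^2}.\tag{16}
$$
For each $w=2^{-j}\in[n^{-1/2},1/4]$ let $\tau:=(n\beta^2w^{3/2})^{-1/6}$. This tends to $0$ as $n\to\infty$, uniformly in $w$. In the annulus $w<1-|x|<2w$, place disjoint ellipses with radial semiaxis $\tau w$ and tangential semiaxis $\tau\sqrt w$. Their number can be taken of order
$$
\tau^{-2}w^{-1/2}=(n\beta^2)^{1/3}.
$$
There are of order $\log n$ annuli. So we get $N\asymp(n\log n)^{1/3}$ ellipses $E_i$ in all.

Use radial and tangential Cartesian coordinates at the center of $E_i$. On $E_i$ we have $v_1^2\lesssim(x\cdot v)^2+wv_2^2$. So (16) is at least $c\beta(v_1^2/w^2+v_2^2/w)$ there.

Fix a nonzero smooth function with compact support in the open unit disk. Transfer it affinely to $E_i$, axes to axes, and multiply by $c\beta\tau^2$ to get a function $\chi_i$. If this last $c$ is small, then $\varphi_0+\sum_i\omega_i\chi_i$ is concave for every $\omega\in\{0,1\}^N$. Let $f_\omega\in\mathcal S$ be the density proportional to its exponential on the disk and zero outside.

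The normalizing constants are of order $1$, and $f_\omega\asymp1$ on all the ellipses. Also,
$$
\int\chi_i^2\asymp\min_{a\in\mathbb R}\int_{E_i}(\chi_i+a)^2\asymp\beta^2\tau^6w^{3/2}=1/n.
$$
It follows that $h^2(f_\omega,f_{\omega'})\gtrsim n^{-1}\sum_i|\omega_i-\omega_i'|$, and that $h^2(f_\omega,f_{\omega'})\lesssim1/n$ when $\omega$ and $\omega'$ differ in one coordinate.

Given any estimator, let $\tilde\omega$ index a nearest $f_{\tilde\omega}$. Passing to $f_{\tilde\omega}$ at most doubles the Hellinger error. By Assouad's lemma (A5), the maximum risk is at least $cN/n\asymp r_n$. ∎

**Theorem 11.** *For $n\ge d+1$ and $0\le\varepsilon\le1$,*
$$
\inf_{\tilde f}\ \sup\ \mathbb Eh^2(\tilde f,f)\ \asymp\ \sup\ \mathbb Eh^2(\hat f_n,f)\ \asymp\ r_n+\varepsilon.
$$
*Here the infimum is over all estimators, and the suprema are over $f\in\mathcal S$ and all $\varepsilon$-contaminated samples from $f$.*

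**Proof.** By Theorem 9 and the preceding bounds, only the lower bound $c\varepsilon$ remains. Let $f$ and $f'$ be uniform on the unit cube and on its translate by $\varepsilon/4$ along an axis. Then $h^2(f,f')=\varepsilon/2$.

Samples $X$ and $X'$ from them can be coupled so that $\Pr(X_i\ne X_i')=\varepsilon/4$ for each $i$. By Markov's inequality, with probability at least $3/4$ they differ in at most $\varepsilon n$ places. On that event let the adversary replace $X$ by $X'$, and let $X'$ always be left unchanged. Any estimator then has the same value in the two experiments on that event. So its two risks have sum at least $\frac34\cdot\frac12h^2(f,f')$. ∎

## 9. Appendix

*Facts about empirical processes and testing.* The following known results were used. Suprema in the paper are measurable, because in each class the members are pointwise and dominated limits from a countable subclass. For $\mathcal E$ one can intersect the body of the envelope with rational polytopes.

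**(A1)** For $d\ge2$ and $0<\delta\le1$, the convex subsets $D$ of a cube $R$ can be covered by at most $\exp\{C\delta^{-(d-1)/2}\}$ brackets $D_-\subset D\subset D_+$ with $|D_+\setminus D_-|\le\delta|R|$. See Bronshtein (1976) and Dudley (1999, §8.4). For $d=1$, $C\delta^{-2}$ brackets suffice.

In the next two statements, $\mathcal G$ is a class of functions with $|g|\le b$ and $Pg^2<\delta^2$, and $Z:=\sup_{\mathcal G}|(P_n-P)g|$.

**(A2)** Let $I:=\int_0^\delta\sqrt{1+H(u)}\,du$, where $H$ is the bracketing entropy of $\mathcal G$ in $L^2(P)$. Then
$$
\mathbb EZ\le Cn^{-1/2}I\,\big(1+bI/(\delta^2\sqrt n)\big).
$$
See van der Vaart and Wellner (1996, Lemma 3.4.2).

**(A3)** $\operatorname{Var}Z\le C(\delta^2+b\,\mathbb EZ)/n$. See Boucheron, Lugosi and Massart (2013, Chapter 11).

**(A4)** The positivity sets of quadratic polynomials on $\mathbb R^d$ form a Vapnik–Chervonenkis class. So for each $a>0$, the probability that $|P_n-P|$ exceeds $a$ on some such set is at most $C(a,d)/n$, for every law $P$. See Dudley (1999, §4.2) and van der Vaart and Wellner (1996, §2.14).

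**(A5)** Let $f_\omega$, $\omega\in\{0,1\}^N$, be densities with $h^2(f_\omega,f_{\omega'})\le a/n\le1$ whenever $\omega$ and $\omega'$ differ in one coordinate. Then every estimator $\tilde\omega$ based on $n$ observations satisfies
$$
\max_\omega\mathbb E_\omega\sum_i|\tilde\omega_i-\omega_i|\ge c(a)N.
$$
See Tsybakov (2009, Theorem 2.12).
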